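\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Rh}{\widehat R}
\newcommand{\Tres}{T_{\mathrm{res}}}
\newcommand{\Texp}{T_{\exp}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dcl}{dcl}

\title[Real exponentiation over a model of Peano Arithmetic]{Real exponentiation over a model\\ of Peano Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carl, D'Aquino and Kuhlmann showed that a non-Archimedean real closed field with an integer part satisfying Peano Arithmetic admits left exponentiation. We prove that the completion of such a field expands to a model of the full theory of $(\R,2^x)$, by an exponential extending that of the integer part. The fragment $I\Delta_0+EXP$ suffices, and Schanuel's Conjecture is not used. A countable field need not be completed. In general the completion is necessary: we construct real closed fields which have an integer part satisfying Peano Arithmetic but admit no exponential at all.
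\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a real closed field ($RCF$). An \emph{integer part} ($IP$) of $K$ is a discretely ordered subring $Z$ such that every $x\in K$ lies in $[\lfloor x\rfloor,\lfloor x\rfloor+1)$ for some $\lfloor x\rfloor\in Z$. We identify $Z$ with its non-negative cone when speaking of models of arithmetic. By Shepherdson's theorem \cite{Sh}, the rings that occur are the models of open induction. We are interested in what stronger induction forces on $K$. Besides Peano Arithmetic ($PA$) we use two of its fragments, see \cite{HP}:
\begin{enumerate}
\item $I\Delta_0+EXP$, bounded induction with the totality of $2^x$;
\item $I\Delta_0+\Omega_1$, bounded induction with the totality of $x^{\log x}$.
\end{enumerate}
As in \cite{CDK}, a non-Archimedean $RCF$ with an $IP$ satisfying $PA$ is called an $IPA$-$RCF$.

\begin{defini}
An \emph{exponential} on $K$ is an isomorphism of ordered groups $(K,+)\to(K^{>0},\cdot)$. An $IP$ is \emph{exponential} if its non-negative cone is closed under the given exponential. The field $K$ \emph{admits left exponentiation} if $(K,+)$ modulo the finite elements is isomorphic, as an ordered group, to $(K^{>0},\cdot)$ modulo the positive finite non-infinitesimal elements.
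\end{defini}

The main theorem of Carl, D'Aquino and Kuhlmann \cite{CDK} says that every $IPA$-$RCF$ admits left exponentiation, so that its value group is an exponential group. Their proof also works for $I\Delta_0+EXP$. They asked whether a total exponential can be obtained, in particular on the real closure of a model of $PA$.

Carl \cite{C} proved that every model of \emph{true} arithmetic is an $IP$ of a model of $\Texp$, the theory of the real exponential field, and conjectured that $PA$ is enough. Carl and Krapp \cite{CK} showed that every model of $PA$ is an $IP$ of a real closed exponential field, with further conclusions under Schanuel's Conjecture. Je\v r\'abek \cite{J1} obtained an exponential satisfying the growth axiom on the completion of any model of $I\Delta_0+EXP$, and of any countable model of $VTC^0$. The integer parts of models of certain fragments of $\Texp$ are studied in \cite{J2,Ko}. Berarducci and Gallinaro \cite{BG} have axiomatized $\Texp$ by definable completeness and $\exp'=\exp$, again under Schanuel's Conjecture. Our main result reaches all of $\Texp$ unconditionally.

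\begin{thm}\label{main}
Let $K$ be a non-Archimedean $RCF$ with an $IP$ whose non-negative cone $M$ is a model of $I\Delta_0+EXP$. Then the completion $\widehat K$ has an exponential $E$ such that
\[
(\widehat K,E)\equiv(\R,2^x)\qquad\text{and}\qquad E(m)=2^m\ \text{ for all }m\in M.
\]
If $K$ is countable, then $K$ itself has such an exponential.
\end{thm}

Thus every model of $PA$ is an exponential $IP$ of a model of real exponentiation, as Carl conjectured. The theorem of \cite{CDK} follows at once, see Corollary \ref{left}. Our second result shows that one can neither omit the completion nor weaken $EXP$ to $\Omega_1$, even at the price of a much weaker conclusion.

\begin{thm}\label{sharp}\
\begin{enumerate}
\item Every countable nonstandard model of $I\Delta_0+EXP$, in particular of $PA$, is an $IP$ of an $RCF$ that admits no exponential.
\item Assume $\diamondsuit$. Every countable nonstandard model of $PA$ has an $\omega_1$-like elementary end extension whose real closure admits no exponential.
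\item Some model of $I\Delta_0+\Omega_1$ is not an $IP$ of any $RCF$ admitting left exponentiation.
\end{enumerate}
\end{thm}

The exponential of Theorem \ref{main} need not be the one that $M$ itself defines, which is the one used in \cite{C,CK,J1}. We use the true exponential on a copy of the residue field, and let $M$ sum power series only at infinitesimals. This three-part definition goes back to the treatment of Hahn fields by Marker, Schmerl and Steinhorn \cite{MSS}. The new difficulty is that an identity between power series might hold in all standard degrees and fail in a nonstandard one. In Section \ref{weier} we construct a Weierstrass system in which this cannot happen. Section \ref{real} deduces Theorem \ref{main} by the elimination method of Denef and van den Dries \cite{DD,D88}, and Section \ref{counter} proves Theorem \ref{sharp}.

One question remains: we do not know whether $\diamondsuit$ can be removed from Theorem \ref{sharp}(2).

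\section{Valuation-theoretical and arithmetical preliminaries}\label{prelim}

\noindent{\bf Notations.} For an ordered field $K$, let $O_K$ be the ring of finite elements, $\mu_K$ its ideal of infinitesimals, and $\st\colon O_K\to\R$ the standard part map. Value groups and residue fields refer to $O_K$. The completion $\widehat K$ is the Cauchy complete ordered field in which $K$ is dense. It is real closed if $K$ is \cite{Sc}. It has the same value group and residue field as $K$, every $IP$ of $K$ is an $IP$ of $\widehat K$, and every exponential on $K$ extends by continuity to one on $\widehat K$.

\smallskip

Let $\Tres$ be the theory of the real field with $\exp$ restricted to $[0,1]$. Both $\Tres$ and $\Texp$ are model complete and o-minimal \cite{W}, and $\Tres$ is polynomially bounded with rational exponents \cite{D86}. In their models, definable closure $\dcl$ satisfies exchange and yields elementary substructures. We need two further results. The first is due to Ressayre \cite{R}, see also \cite[(4.10)]{DMM}. The second is a case of the Wilkie inequality \cite[Section 5]{D97}, which applies because $O_F$ is $\Tres$-convex in every model $F$.

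\begin{thm}\label{ressayre}
Let $\exp$ be an exponential on an $RCF$ $K$. If its restriction to $[0,1]$ gives a model of $\Tres$, and $\exp(x)>x^n$ whenever $1\le n\in\N$ and $x>n^2$, then $(K,\exp)\models\Texp$.
\end{thm}

\begin{thm}\label{wilkie}
Let $F\preceq F'=\dcl(F\cup\{y\})$ be non-Archimedean models of $\Tres$. If their residue fields differ, then their value groups are equal.
\end{thm}

From now on, unless stated otherwise, $M$ is a nonstandard model of $I\Delta_0+EXP$. Put $Z=M\cup-M$, let $Q$ be its fraction field and $R$ the real closure of $Q$. The $RCF$s with integer part $Z$ are exactly those between $R$ and $\Rh$, and they all have completion $\Rh$. Fix a maximal Archimedean subfield $k$ of $R$. The map $\st$ sends it isomorphically onto the residue field, and we identify $k$ with this subfield of $\R$. So $O_{\Rh}=k+\mu_{\Rh}$.

A function on $M$ is \emph{elementary} if it has a Kalm\'ar elementary definition with parameters from $M$. These functions are closed under bounded recursion, and $M$ satisfies induction for bounded formulas involving them \cite{HP}. We code the elements of a finite extension $F\subseteq R$ of $Q$ by their coordinates in a basis. The field operations of $F$ are then elementary, and so is the order, by Tarski's theorem. For $s\in\N$ let $F_s$ be the fraction field of the ring of $M$-coded polynomials over $F$ in indeterminates $Y_1,\dots,Y_s$; their degrees may be nonstandard. Let $C$ be an algebraic closure of the union of all the $F_s$.

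A \emph{coded field} is a finite extension of some $F_s$ inside $C$. Its operations and equality are elementary, and any two coded fields are included in a third by elementary maps. One field operation increases the length of codes at most polynomially. Hence a recursion performing an elementary sequence of field operations in one coded field has an elementary bound, and can be carried out in $M$. All our recursions are of this kind.

\begin{defini}
An \emph{$M$-series} in $X=(X_1,\dots,X_n)$, where $n\in\N$, is a formal sum $f=\sum_{\alpha\in M^n}f_\alpha X^\alpha$ such that $\alpha\mapsto f_\alpha$ is an elementary map into a coded field. Its \emph{standard truncation} is $\tau f=\sum_{\alpha\in\N^n}f_\alpha X^\alpha\in C[[X]]$.
\end{defini}

We can add, multiply and differentiate $M$-series, invert those with nonzero constant term, and substitute those without constant term. The usual rules hold, since modulo each degree they are polynomial identities proved by bounded induction. The map $\tau$ commutes with these operations. By bounded induction a nonzero $M$-series has an order, but this order may be nonstandard.

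Arguments similar to the next one occur in \cite{C,Kr}.

\begin{lemma}\label{residue}
The field $k$ is an elementary substructure of $(\R,\exp)$.
\end{lemma}

\begin{proof}
We show that $k$ is definably closed. Let $a$ be definable from a tuple $c$ in $k$. By model completeness there is an integer polynomial $G$ in some variables and their exponentials such that $a$ is the unique $z$ with $\exists w\,G(c,z,w)=0$. Choose $N\in\N$ such that $G(c,\cdot)$ has a zero in the box $[-N,N]^d$. Take $\tilde c$ in $Q$ with $\st\tilde c=c$ and a nonstandard $\nu\in M$. Let $\tilde G$ result from $G$ on replacing $\exp$ by its Taylor polynomial of degree $\nu$. Then $\st\tilde G(\tilde c,x)=G(c,\st x)$ for finite $x\in Q^d$.

In $M$, minimize $|\tilde G(\tilde c,x)|$ over the points $x\in\nu^{-1}Z^d$ of the box. The minimum is infinitesimal, since $G(c,\cdot)$ takes arbitrarily small values at standard rational points of the box. So the standard part of a minimizing point is a zero of $G(c,\cdot)$ in $k^d$. Its first coordinate is $a$.
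\end{proof}

\section{A Weierstrass system over a model of arithmetic}\label{weier}

We shall single out $M$-series by their values on a field of formal arcs, which we construct first.

Let $\Lambda$ be the domain of all $t^{-j}f(t^{1/\ell})$, where $j,\ell\in\N$, $\ell\ge1$, and $f$ is an $M$-series in one variable. The map $\tau$ sends $\Lambda$ homomorphically to the ordinary Puiseux series over $C$. An element $y\in\Lambda$ is a unit if and only if $\tau y\ne0$. The derivation $\Theta=t\,d/dt$ commutes with $\tau$, and its field of constants in $\Lambda$ is $C$.

Let $\kappa\subseteq C$ be the algebraic closure of the ordinary rational function field $k(Y_1,Y_2,\dots)$, and let $\Pi$ be the algebraically closed field of Puiseux series over $\kappa$. A nonstandard element of $Z$ is transcendental over $k$, and the $Y_i$ are algebraically independent over $R$. Therefore
\begin{equation}\label{noint}
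\kappa\cap Z=\Z.
\end{equation}

The next lemma lifts a differential residue field, as in \cite[Section 7.1]{ADH}. The recursion in its proof is due to Hurwitz, see \cite{DL84}.

\begin{lemma}\label{lift}
There is an algebraically closed subfield $L$ of $\Lambda$, closed under $\Theta$ and containing $\kappa$ and $t$, such that $\tau L=\tau\Lambda\cap\Pi$.
\end{lemma}

Note that $\tau$ is injective on $L$, because $L$ is a field.

\begin{proof}
Let $L$ be maximal among the $\Theta$-closed subfields of $\Lambda$ that contain $\kappa(t)$ and are mapped into $\Pi$ by $\tau$. Suppose that $\eta\in\Pi$ lies in $\tau\Lambda$ or is algebraic over $\tau L$. We show that $\eta\in\tau L$, which proves the lemma. It is enough to find $y\in\Lambda$ with $\tau y=\eta$ such that $\tau$ is injective on $L[y,\Theta y,\Theta^2y,\dots]$. The fraction field of this ring then lies in $\Lambda$, and $y\in L$ by maximality.

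If $\eta$ is differentially transcendental over $\tau L$, then $\eta\in\tau\Lambda$ and any preimage will do. Otherwise choose a differential polynomial $H$ over $L$ such that $\tau H$ is irreducible, vanishes at $\eta$, and has least possible order $r$. Let $H_j$ be the partial derivative of $H$ with respect to the variable standing for $\Theta^jy$. Then $(\tau H_r)(\eta)\ne0$. Moreover, if $B$ is a differential polynomial over $L$ with $(\tau B)(\eta)=0$, then some $H_r^iB$ lies in the differential ideal generated by $H$. Since $H_r(y)$ is a unit whenever $\tau y=\eta$, it suffices to find a zero $y\in\Lambda$ of $H$ with $\tau y=\eta$.

Fix $\ell$ such that $\eta$ and the coefficients of $H$ are series in $t^{1/\ell}$, and let $m$ range over $\ell^{-1}Z$. Let $\sigma$ be the least order of the series $(\tau H_j)(\eta)$, and let $c_j\in\kappa$ be the coefficient of $t^\sigma$ in $(\tau H_j)(\eta)$. By \eqref{noint}, the nonzero polynomial $p(m)=\sum_jc_jm^j$ has no nonstandard root in $\ell^{-1}Z$. For $N\in\N$ let $y_0$ be the sum of the terms of $\eta$ of degree less than $N$. For $z=\sum_{m\ge N}z_mt^m$ we expand
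\[
H(y_0+z)=H(y_0)+\sum_jH_j(y_0)\,\Theta^jz+(\text{terms of degree}\ge2\text{ in the }\Theta^jz).
\]
The coefficients in this expansion have order at least $-D$, for some $D\in\N$ independent of $N$. Take $N>D+\sigma$ so large that $p(m)\ne0$ for all $m\ge N$, and that each $H_j(y_0)$ is $c_jt^\sigma$ plus terms of higher order.

For $m<N$, the coefficient of $t^{m+\sigma}$ in $H(y_0+z)$ does not depend on $z$. It is zero, as we see by applying $\tau$ and substituting $\eta-y_0$ for $z$. For $m\ge N$ this coefficient is $p(m)z_m+\psi_m$, where $\psi_m$ involves only the $z_{m'}$ with $m'<m$. Put $z_m=-\psi_m/p(m)$. This recursion takes place in one coded field, so it defines $z\in\Lambda$ with $H(y_0+z)=0$. The coefficients of $\eta-y_0$ obey the same recursion for standard $m$. Hence $\tau(y_0+z)=\eta$.
\end{proof}

Fix such an $L$, and let $L^+$ consist of its elements of positive order, including $0$. For $\gamma\in(L^+)^n$ and an $M$-series $f$, consider the ordinary Taylor series
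\[
T_\gamma f=\sum_{\alpha\in\N^n}\frac{(\partial^\alpha f)(\gamma)}{\alpha!}\,U^\alpha\ \in\ \Lambda[[U_1,\dots,U_n]].
\]
By the Leibniz rule, $T_\gamma$ is a ring homomorphism.

\begin{defini}
Let $\A_n$ be the ring of $M$-series $f$ in $n$ variables, over finite extensions of $Q$ in $R$, such that $\tau f\in k[[X]]$ and, for some $B\in\N$, we have $|f_\alpha|\le B^{|\alpha|+1}$ for all $\alpha\in M^n$. Put
\[
\W_n=\{f\in\A_n: T_\gamma f\in L[[U]]\text{ for all }\gamma\in(L^+)^n\}.
\]
We call $f\in\A_n$ \emph{regular of order} $d\in\N$ if $f(0,\dots,0,X_n)$ has order $d$.
\end{defini}

For $f\in\A_n$, the real power series $\tau f$ converges near $0$. We can also evaluate $f$ itself. If $x\in\mu_Q^n$, the partial sums $s_m=\sum_{|\alpha|\le m}f_\alpha x^\alpha$ are coded, and $|s_{m'}-s_m|\le2^{-m}$ for $m'\ge m$ in $M$. So they converge in $\Rh$. The limit is a Lipschitz function of $x$ with a finite constant, and therefore extends to $\mu_{\Rh}^n$. The same estimates show that $f\mapsto f(x)$ is a $k$-algebra homomorphism $\A_n\to\Rh$ which commutes with $\Q$-linear substitutions, and that $f(x)-f(0)$ is infinitesimal.

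\begin{lemma}\label{divA}
If $f,g\in\A_n$ and $f$ is regular of order $d$, then $g=qf+r$ with $q\in\A_n$ and $r\in\A_{n-1}[X_n]$ of degree less than $d$.
\end{lemma}

\begin{proof}
The classical argument can be carried out in $M$. We may assume that $X_n^d$ has coefficient $1$ in $f$. Give $X_n$ weight $1$ and the other variables weight $d+1$. Every monomial of $h=X_n^d-f$ has weight at least $d+1$. Write each series as $\varphi=X_n^d\varphi^++\varphi^-$, with $\varphi^-$ of degree less than $d$ in $X_n$. The operator $S\varphi=(h\varphi)^+$ raises the weighted order. So $q=\sum_{j\in M}S^j(g^+)$ is an $M$-series, and $\tau q\in k[[X]]$. From $q=g^++(hq)^+$ we get $(g-qf)^+=0$.

For a standard rational $\rho>0$ put $\|\varphi\|=\sum|\varphi_\alpha|\rho^{\mathrm{wt}(\alpha)}$, where all estimates are understood to hold for each partial sum. If $\rho$ is small, then $\|g^+\|$ has a finite bound and $\|h\|\le\rho^d/2$. Hence $\|S\varphi\|\le\|\varphi\|/2$ and $\|q\|\le2\|g^+\|$. Thus $q$ and $r=g-qf$ lie in $\A_n$.
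\end{proof}

The following says that the $\W_n$ form a Weierstrass system, in the spirit of \cite{DL80,D88}, whose members are determined by their standard coefficients.

\begin{thm}\label{system}\
\begin{enumerate}
\item $\W_n$ is a $k$-algebra containing $k[X]$ and closed under partial derivatives. Substituting $\Q$-linear forms in $m$ variables maps $\W_n$ into $\W_m$.
\item $\tau$ is injective on $\W_n$.
\item The series $\mathrm e(X)=\sum_{m\in M}X^m/m!$ belongs to $\W_1$.
\item If $f,g\in\W_n$ in Lemma \ref{divA}, then $q\in\W_n$ and $r\in\W_{n-1}[X_n]$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is immediate from the definition.

(2) Suppose $\tau f=0$, and take $\gamma=(Y_1t,\dots,Y_nt)$. Then $f(\gamma)\in L$ and $\tau(f(\gamma))=0$, so $f(\gamma)=0$. The coefficient of $t^m$ in $f(\gamma)$ is the coded polynomial $\sum_{|\alpha|=m}f_\alpha Y^\alpha$. Hence $f=0$.

(3) Let $\gamma\in L^+$. We must show that $w=\mathrm e(\gamma)$ lies in $L$. Since $\tau w\in\Pi$, there is $y\in L$ with $\tau y=\tau w$. The equation $\Theta w=w\,\Theta\gamma$ gives $\tau(\Theta y-y\,\Theta\gamma)=0$, and so $\Theta y=y\,\Theta\gamma$. Thus $y/w$ is a constant with standard truncation $1$, that is, $w=y$.

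(4) Write $X=(X',X_n)$, $U=(U',U_n)$ and $r=\sum_{j<d}r_j(X')X_n^j$. Dividing $X_n^d$ by $f$ in $\A_n$ gives $q_0f=P$, where $q_0(0)\ne0$ and $P\in\A_{n-1}[X_n]$ is monic of degree $d$ with $P(0,X_n)=X_n^d$.

Fix $\gamma'\in(L^+)^{n-1}$. Apply $\tau$ to the coefficients of $P(\gamma',V)\in\Lambda[V]$. The result is a monic polynomial over $\tau\Lambda\cap\Pi=\tau L$ whose lower coefficients have positive order. So it equals $\prod_i(V-\tau\rho_i)^{m_i}$, with distinct $\rho_i\in L^+$ and $\sum m_i=d$. Put $\gamma_i=(\gamma',\rho_i)$ and $f_i=T_{\gamma_i}f\in L[[U]]$. Applying $T_{\gamma_i}$ and then $\tau$ to $q_0f=P$, we see that $\tau f_i(0,U_n)$ has order $m_i$ in $U_n$. As $\tau$ is injective on $L$, the series $f_i(0,U_n)$ itself has order $m_i$.

Let $D$ be either $L$ or the fraction field of $\Lambda$. Consider the $D[[U']]$-linear map
\[
\Phi\colon D[[U']][V]_{<d}\longrightarrow\bigoplus_iD[[U]]/(f_i),\qquad s\longmapsto\bigl(s(U',\rho_i+U_n)\bigr)_i.
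\]
By formal Weierstrass division, both sides are free of rank $d$ with monomial bases. The matrix of $\Phi$ has entries in $L[[U']]$ and is the same for both choices of $D$. Modulo $U'$, the map $\Phi$ is the Chinese remainder isomorphism for the moduli $(V-\rho_i)^{m_i}$. So this matrix is invertible over $L[[U']]$.

Now let $s=\sum_j(T_{\gamma'}r_j)V^j$. Then $s(U',\rho_i+U_n)=T_{\gamma_i}r\equiv T_{\gamma_i}g$ modulo $f_i$. Hence $\Phi(s)$ has its coordinates in $L[[U']]$, and so does $s$. As $\gamma'$ was arbitrary, $r_j\in\W_{n-1}$.

Finally let $\gamma\in(L^+)^n$. We have $T_\gamma q\cdot T_\gamma f=T_\gamma(g-r)\in L[[U]]$. Also $T_\gamma f\ne0$, because $(\partial_n^df)(\gamma)$ has nonzero constant term. Apply an $L$-linear projection $\pi\colon\Lambda\to L$ coefficientwise. This gives $\pi(T_\gamma q)\cdot T_\gamma f=T_\gamma q\cdot T_\gamma f$, so $T_\gamma q=\pi(T_\gamma q)\in L[[U]]$. Thus $q\in\W_n$.
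\end{proof}

We draw the usual consequences. By (2), finitely many nonzero members of $\W_n$ can be made regular by one $\Q$-linear change of variables. Division with $d=0$ shows that $\W_n$ is a local ring, whose units are the series with nonzero constant term. Dividing $X_n^d$ by a regular $f\in\W_n$ gives the \emph{preparation} $f=uP$, where $u\in\W_n$ is a unit and $P\in\W_{n-1}[X_n]$ is monic with lower coefficients vanishing at $0$. For such $f$ the ring $\W_n/(f)$ is a finite $\W_{n-1}$-module. So, by induction from $\W_0=k$, every $\W_n$ is Noetherian.

\begin{corollary}\label{normal}
Let $f(A,X)\in\W_{p+n}$, and for $\alpha\in\N^n$ let $f_\alpha(A)\in\W_p$ be the coefficient of $X^\alpha$. There are $d\ge1$ and $h_\alpha\in(X)^d\,\W_{p+n}$ such that
\[
f=\sum_{|\alpha|<d}f_\alpha(A)\,(X^\alpha+h_\alpha).
\]
\end{corollary}

\begin{proof}
Choose $d\ge1$ such that the ideal $I$ of $\W_{p+n}$ generated by all $f_\alpha$ is generated by those with $|\alpha|<d$. Repeated division by the $X_i$ shows that $f-\sum_{|\alpha|<N}f_\alpha X^\alpha\in(X)^N$ for every $N\in\N$. So $f-\sum_{|\alpha|<d}f_\alpha X^\alpha$ lies in $I(X)^d+(X)^N$ for every $N$. By Krull's intersection theorem it lies in $I(X)^d$.
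\end{proof}

\section{Real exponentiation on $IPA$-$RCF$}\label{real}

\begin{defini}
A \emph{$\W$-field} is an $RCF$ $K\supseteq k$ with $k$-algebra homomorphisms $\W_n\to K$, $f\mapsto f(x)$, one for each $n$ and $x\in\mu_K^n$. They must send $X_i$ to $x_i$, commute with $\Q$-linear substitutions, and satisfy $f(x)-f(0)\in\mu_K$.
\end{defini}

The fields $k$ and $\Rh$ are $\W$-fields. Let $\R^*$ be an $|\Rh|^+$-saturated elementary extension of the real field with $\exp$ and all restricted analytic functions. It is a $\W$-field too, with $f$ acting through the convergent series $\tau f$. The next proof adapts the elimination step of \cite{DD}.

\begin{lemma}\label{transfer}
Let $K_1,K_2$ be non-Archimedean $\W$-fields with a common $\W$-subfield $K_0$ such that $O_{K_0}=k+\mu_{K_0}$. Let $f_1,\dots,f_m\in\W_{p+n}$ and $a\in\mu_{K_0}^p$. For every $x\in\mu_{K_1}^n$ there is $\tilde x\in\mu_{K_2}^n$ such that $f_i(a,\tilde x)$ has the same sign as $f_i(a,x)$ for all $i$.
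\end{lemma}

\begin{proof}
We use induction on $n$, for all $p$ and $m$. For $n=0$ the signs are computed in $K_0$. Let $n>0$, and write $f=f_i$ as in Corollary \ref{normal}. If $f_\alpha(a)=0$ for all $|\alpha|<d$, then $f(a,\cdot)$ vanishes on the infinitesimals of both fields, and we discard it. Otherwise let $c\in K_0$ be one of these $f_\alpha(a)$ of largest absolute value. Write $f_\alpha(a)/c=r_\alpha+\varepsilon_\alpha$ with $r_\alpha\in k$ and $\varepsilon_\alpha\in\mu_{K_0}$. Some $r_\alpha$ equals $1$. The series
\[
g(A,V,X)=\sum_{|\alpha|<d}(r_\alpha+V_\alpha)(X^\alpha+h_\alpha)
\]
therefore has $g(0,0,X)\ne0$, and $f(a,\cdot)=c\,g(a,\varepsilon,\cdot)$ in both fields. Enlarging $a$, we may thus assume $f_i(0,X)\ne0$ for all $i$.

After a $\Q$-linear change of the variables $X$, all $f_i$ are regular. Units have constant sign on infinitesimals, so by preparation we may assume that each $f_i$ is a monic polynomial in $X_n$ with lower coefficients vanishing at $0$. For $x'\in\mu_{K_j}^{n-1}$ the roots of $f_i(a,x',X_n)$ are infinitesimal. As $\mu_{K_j}\ne0$, every sign pattern that these polynomials take on $K_j$ is already taken on $\mu_{K_j}$. By Tarski's theorem, whether a pattern is taken on $K_j$ depends only on the signs of finitely many integer polynomials in their coefficients. These are values at $(a,x')$ of members of $\W_{p+n-1}$, and the induction hypothesis applies.
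\end{proof}

The passage from restricted to total exponentiation is easy.

\begin{lemma}\label{glue}
Let $K$ be a model of $\Tres$ with an integer part $Z$. Let $m\mapsto2^m$ be an increasing homomorphism $Z\to K^{>0}$ with $2^1=2$. Suppose that the intervals $[2^m,2^{m+1})$ cover $K^{>0}$, and that $2^m>m^n$ for all infinite $m>0$ and all $n\in\N$. Then this map extends to an exponential $E$ with $(K,E)\equiv(\R,2^x)$.
\end{lemma}

\begin{proof}
Extend the restricted exponential to an increasing homomorphism $e$ on $O_K$, using $e(x)=e(x/N)^N$ for $0\le x\le N\in\N$. Take $\lambda\in(0,1)$ with $e(\lambda)=2$, and put
\[
E(m+u)=2^m\,e(\lambda u)\qquad(m\in Z,\ u\in O_K).
\]
This is well defined because $Z\cap O_K=\Z$. It is a homomorphism which maps $[m,m+1)$ increasingly onto $[2^m,2^{m+1})$, so it is an exponential. The exponential $\exp(x)=E(x/\lambda)$ extends $e$. For finite $x$, the growth condition of Theorem \ref{ressayre} follows from $\Tres$. For infinite $x>0$ we have $\exp(x)\ge2^{\lfloor x\rfloor}>\lfloor x\rfloor^{n+1}>x^n$. So $(K,\exp)\models\Texp$, and $E(x)=\exp(x\log2)$.
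\end{proof}

The exponentiation of a model of $I\Delta_0+EXP$ satisfies the hypotheses of this lemma. We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
We have $\widehat K=\Rh$. By Lemma \ref{glue} it suffices to expand $\Rh$, and in the countable case $K$, to a model of $\Tres$. In this proof, definability and $\preceq$ refer to the language of $\Tres$.

\medskip
\noindent\emph{Claim 1}: $\Rh$ embeds in $\R^*$ as a $\W$-field over $k$.

Introduce a variable for each $\varepsilon\in\mu_{\Rh}$. Consider the conditions saying that these variables are infinitesimal and give every member of every $\W_n$ the same sign as the corresponding elements of $\mu_{\Rh}$ do. By Lemma \ref{transfer} with $K_0=k$, they are finitely satisfiable in $\R^*$. Saturation gives a map $\iota\colon\mu_{\Rh}\to\mu_{\R^*}$ satisfying them all. Put $\iota(r+\varepsilon)=r+\iota(\varepsilon)$ for $r\in k$. Sums, products, inequalities and values of members of $\W_n$ in $O_{\Rh}=k+\mu_{\Rh}$ are all expressed by sign conditions of the above kind. So $\iota$ preserves them, and it extends to the fraction field. This proves the claim.

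\medskip

Regard $\Rh$ as a subfield of $\R^*$. By Lemma \ref{residue}, $k\preceq\R^*$. By Zorn's lemma there is a maximal $F\preceq\R^*$ with $k\subseteq F\subseteq\Rh$. Suppose that $y\in\Rh\setminus F$, and put $F'=\dcl(F\cup\{y\})\preceq\R^*$.

\medskip
\noindent\emph{Claim 2}: the residue field of $F'$ is $k$.

If $F=k$, then $F'=\dcl(k\cup\{\varepsilon\})$ for an infinitesimal $\varepsilon>0$. A finite element of $F'$ has the form $h(\varepsilon)$ with $h$ definable over $k$, and its standard part is $\lim_{x\to0^+}h(x)\in k$.

Now let $F\ne k$, so that $F$ is non-Archimedean. Suppose that $w\in O_{F'}$ and $\st w\notin k$. Then no element of $F$ is infinitely close to $w$. By exchange, $y=h(w)$ for an $F$-definable $h$. Since $w,y\notin F$, the function $h$ is $C^1$ near $w$ and $h'(w)\ne0$. By Theorem \ref{wilkie} there are $c\in F$ and $N\in\N$ with $1/N<h'(w)/c<N$. By o-minimality, $h$ is $C^1$ with $1/N<h'/c<N$ on an interval around $w$ with endpoints in $F$. This interval contains $[s_1,s_2]$ for some $s_1,s_2\in\Q$ with $s_1<\st w<s_2$.

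The function $g=(h-h(s_1))/c$ is $F$-definable and increasing on $[s_1,s_2]$, and both $g$ and its inverse are $N$-Lipschitz. Now $g(w)=(y-h(s_1))/c$ is a finite element of $\Rh$, so $b=\st g(w)\in k$. We have $g(s_1)<b<g(s_2)$, and $g^{-1}(b)\in F$ is infinitely close to $w$. This is a contradiction.

\medskip
\noindent\emph{Claim 3}: $F'\subseteq\Rh$.

Let $z\in F'$. By model completeness, $z$ is the unique solution in $\R^*$ of an existential formula with parameters in $F\cup\{y\}$, and this formula has witnesses in $F'$. Adding variables, we obtain a finite system of conditions
\[
u=1,\qquad u+v=w,\qquad uv=w,\qquad u<v,\qquad 0\le u\le1\wedge\exp(u)=v
\]
with parameters in $\Rh$. It has a solution in $F'$, and all its solutions in $\R^*$ have first coordinate $z$.

By Claim 2, each coordinate of the solution in $F'$ has the form $r+\varepsilon$ or $1/\varepsilon$, with $r\in k$ and $\varepsilon$ infinitesimal. The same holds for each parameter, with $\varepsilon\in\Rh$. Keep the elements $r$ fixed, and regard the infinitesimals coming from the solution as unknowns. Record their signs and clear denominators. The system then follows from finitely many sign conditions, satisfied by these infinitesimals, on members of some $\W_{p+n}$. Indeed, $\exp(r+\varepsilon)=r'+\varepsilon'$ becomes
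\[
\exp(r)\,\mathrm e(\varepsilon)-r'-\varepsilon'=0,
\]
where $\exp(r)\in k$ by Lemma \ref{residue} and $\mathrm e\in\W_1$ by Theorem \ref{system}. Lemma \ref{transfer}, with $K_1=\R^*$ and $K_0=K_2=\Rh$, gives a solution of the system with all coordinates in $\Rh$. Hence $z\in\Rh$, and the claim is proved.

\medskip

Claim 3 contradicts the maximality of $F$. Therefore $\Rh\preceq\R^*$, and $\Rh$ is a model of $\Tres$.

Finally, let $K$ be countable, and choose a countable $K'\preceq\Rh$ containing $K$. We show that $K$ and $K'$ are isomorphic ordered fields. Je\v r\'abek and Ko\l odziejczyk \cite{JK} proved that an $RCF$ is recursively saturated if it has an $IP$ satisfying $I\Delta_0$ in which the standard powers of each element are bounded. So both fields are recursively saturated, hence $\omega$-homogeneous, and it suffices to show that they realize the same types. Both contain $R$. It is therefore enough to embed $\Q(b)$ in $R$ as an ordered field, for each finite algebraically independent tuple $b$ in $\Rh$.

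The value group of $\Q(b)$ has finite rank. So $\Q(b)$ is bounded by the standard powers of some $c\in M$, $c\ge2$. Put $\delta=c^{-\nu}$ with $\nu$ nonstandard. All nonzero elements of $\Q(b)$ have absolute value between $\delta$ and $1/\delta$. By Taylor's formula, a tuple from $Q$ within $\delta^3$ of $b$ gives every polynomial over $\Q$ the same sign as $b$ does. This is the required embedding.
\end{proof}

We record some consequences. The first contains the main theorem of \cite{CDK}. For countable value groups, the value groups and residue fields of models of $\Texp$ were classified by Krapp \cite{Kr}.

\begin{corollary}\label{left}
Every $IPA$-$RCF$ $K$ is dense in a model of $\Texp$. In particular it has the value group and residue field of such a model, and it admits left exponentiation.
\end{corollary}

\begin{proof}
The exponential $E$ maps $O_{\widehat K}$ onto its group of positive units. The two quotient groups in the definition of left exponentiation do not change under dense extensions.
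\end{proof}

\begin{corollary}\label{recsat}
Every countable recursively saturated $RCF$ expands to a model of $\Texp$.
\end{corollary}

\begin{proof}
Such a field is an $IPA$-$RCF$ by \cite{DKS}.
\end{proof}

\begin{corollary}\label{omega}
Every countable model $M$ of $I\Delta_0+\Omega_1$ is an exponential $IP$ of a model of $\mathrm{Th}(\R,2^x)$.
\end{corollary}

\begin{proof}
We may assume that $M$ is nonstandard. Its real closure $R$ is recursively saturated by \cite{JK}, so it expands to a model of $\Tres$ by Corollary \ref{recsat}. By \cite{J1}, $M$ is an exponential $IP$ for an exponential $f$ on $\Rh$ with $f(1)=2$ and $f(x)>x$. For infinite $m>0$ and $n\ge1$ we get $f(m)>(m/2n)^{2n}>m^n$. Apply Lemma \ref{glue} to $R$ and the restriction of $f$ to $Z$.
\end{proof}

\section{$IPA$-$RCF$ without exponentiation}\label{counter}

We now prove Theorem \ref{sharp}. Part (1) rests on the following observation.

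\begin{lemma}\label{indep}
Let $f$ be an exponential on an $RCF$ $K$, and let $F$ be a real closed subfield with $|F|<|K|$. Then $x$ and $f(x)$ are algebraically independent over $F$ for some $x\in K$.
\end{lemma}

\begin{proof}
Suppose not. Then $f(x)$ is algebraic over $F(x)$ for all $x\notin F$. Choose $x\notin F$ with $u=f(x)\notin F$. Choose $y$ transcendental over $F(x)$, and put $w=f(y)$. Extend $D_1=\partial/\partial x$ and $D_2=\partial/\partial y$ to the algebraic closure of $F(x,y)$. Then $D_2u=D_1w=0$. Also $(D_1-D_2)(uw)=0$, because $uw=f(x+y)$ is algebraic over $F(x+y)$.

Hence $D_1u/u=D_2w/w$. This common value $c$ is killed by both derivations, so it lies in the algebraic closure $F^{\mathrm{a}}$ of $F$. The norm of $u$ down to $F^{\mathrm{a}}(x)$ is a nonzero rational function $a$ with $a'=nca$ for some $n\ge1$. Comparing degrees gives $c=0$. So $u$ is algebraic over $F$, and $u\in F$, a contradiction.
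\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $M$ be countable. Then $|\Rh|=2^{\aleph_0}$: the countable field $Q$ is dense, and a rapidly decreasing sequence tending to $0$ has $2^{\aleph_0}$ distinct subsums. An exponential on $\Rh$ is determined by its values on $Q$, so we can list them all as $f_\xi$, $\xi<2^{\aleph_0}$.

We construct increasing continuous chains of real closed fields $K_\xi\subseteq\Rh$ and of sets $B_\xi\subseteq\Rh\setminus K_\xi$, both of size at most $\aleph_0+|\xi|$. Start with $K_0=R$ and $B_0=\emptyset$. At stage $\xi$, let $F$ be the real closure of $K_\xi(B_\xi)$ in $\Rh$, and take $x$ for $F$ and $f_\xi$ from Lemma \ref{indep}. Let $K_{\xi+1}$ be the real closure of $K_\xi(x)$, and put $B_{\xi+1}=B_\xi\cup\{f_\xi(x)\}$. Then $K_{\xi+1}\cap F=K_\xi$ and $f_\xi(x)\notin K_{\xi+1}$, so the two sets remain disjoint.

The union $K$ of the $K_\xi$ has integer part $Z$ and is not closed under any $f_\xi$. An exponential on $K$ would extend to one of the $f_\xi$, so there is none.
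\end{proof}

For part (2), write $Q(N)$ and $R(N)$ for the fraction field and the real closure of a model $N$ of $PA$. We control the cuts filled in end extensions, as in \cite{MSS}.

\begin{lemma}\label{kill}
Let $N\models PA$ be countable and nonstandard, and let $f$ be an exponential on $R(N)$. There is a countable proper elementary end extension $N'$ of $N$ such that $f$ does not extend to an exponential on $R(N'')$ for any elementary end extension $N''$ of $N'$.
\end{lemma}

\begin{proof}
We also write $f$ for its extension to the completion. The letters $q,u$ range over $Q(N)$.

\medskip
\noindent\emph{Claim 1}: the relation $q<f(u)$, with $u$ restricted to a nondegenerate interval, is not definable in $N$.

Otherwise, using $f(u)=f(u_0+u)/f(u_0)$, it is definable for $u\in[0,\varepsilon]$, for some positive $\varepsilon\in Q(N)$. Induction in $N$ then shows that $f(\varepsilon/n)$ is, in the sense of $N$, the positive $n$-th root of $a=f(\varepsilon)>1$, for every nonzero $n\in N$. All these roots lie in $R(N)$, so their degrees are bounded by any nonstandard element.

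But $PA$ proves that the degrees of the roots of a real algebraic number $a>1$ are unbounded, by Kronecker's argument. If $P\ne0$ is an integer polynomial with $P(a)=0$, then the primitive minimal polynomial of $a^{1/n}$ divides $P(X^n)$. So its leading coefficient and its complex roots are bounded independently of $n$. There are only finitely many such polynomials of bounded degree, while the numbers $a^{1/n}$ are distinct. This proves the claim.

\medskip

We use arithmetical forcing with $N$-coded binary strings, see \cite[Chapter 6]{KS}. The generic sets $G\subseteq N$ are comeager in the Polish space of subsets of $N$ whose bounded pieces are coded. For generic $G$, the structure $(N,G)$ satisfies full induction, and a sentence is true in it if and only if an initial segment of $G$ forces it. Forcing is definable in $N$ for each fixed formula. Put $x_G=\sum_{i\in G}2^{-i-1}$, in the completion of $R(N)$. Let $J_s$ be the closed dyadic interval determined by a string $s$.

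\medskip
\noindent\emph{Claim 2}: for some generic $G$, the set $\{q:q<f(x_G)\}$ is not definable in $(N,G)$.

Otherwise, by the Baire category theorem, there are a formula $\varphi$ with parameters and a string $s$ such that every extension of $s$ extends to a generic $G$ for which $\varphi$ defines this set. As $f$ is continuous and increasing, for $u$ in the interior of $J_s$ we obtain
\[
q<f(u)\iff\exists s'\supseteq s\ \bigl(\max J_{s'}<u\ \text{ and }\ s'\Vdash\varphi(q)\bigr).
\]
This contradicts Claim 1.

\medskip

Fix $G$ as in Claim 2. Then $f(x_G)\notin R(N)$, and so $x_G\notin R(N)$. By \cite[Theorem 2.2.8]{KS}, $(N,G)$ has a countable proper elementary end extension $(N',G')$ which is conservative: its definable sets meet $N$ in sets definable in $(N,G)$. Take $b\in N'\setminus N$. The element $x=\sum_{i\in G',\,i<b}2^{-i-1}$ of $Q(N')$ induces the same cut on $R(N)$ as $x_G$.

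Suppose that $f$ extends to an exponential $g$ on $R(N'')$. Then $g(x)$ induces the same cut on $R(N)$ as $f(x_G)$. So does $x'=\lfloor b\,g(x)\rfloor/b$, since $1/b$ is smaller than every positive element of $R(N)$. Its numerator is at most $b^2$, so $x'\in Q(N')$. By conservativity the cut is definable in $(N,G)$, contrary to the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Build a continuous chain $(N_\alpha)_{\alpha<\omega_1}$ of countable proper elementary end extensions of the given model. Identify each $R(N_\alpha)$ with an initial segment of $\omega_1$, compatibly with the inclusions. Fix a $\diamondsuit$-sequence guessing subsets of $\omega_1\times\omega_1$. Whenever the guess at $\alpha$ is an exponential on $R(N_\alpha)$, choose $N_{\alpha+1}$ by Lemma \ref{kill}.

Let $N$ be the union. An exponential on $R(N)$ would restrict to an exponential on $R(N_\alpha)$ for a closed unbounded set of $\alpha$. One of these restrictions would be guessed, which contradicts the choice of $N_{\alpha+1}$.
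\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Let $N\models PA$ be countable, let $c\in N$ be nonstandard, and let $I$ consist of the elements below some standard power of $c$. By Paris and Mills \cite{PM}, $N$ has an elementary extension $N'$ in which $I$ is still an initial segment and $2^c$ has uncountably many predecessors.

We recall the argument. Call a coded subset of $[0,2^c)$ large if its density is at least $1/i$ for some $i\in I$. Singletons are not large, and any coded partition of a large set into $j\in I$ pieces has a large piece. By countability there is an ultrafilter of large sets modulo which every coded function bounded in $I$ is constant. The ultrapower by coded functions keeps $I$ as an initial segment and adds an element below $2^c$. Iterate this $\omega_1$ times.

Put $M=\{x\in N':x<2^i\text{ for some }i\in I\}$. Since $I$ is closed under multiplication, $M$ is a model of $I\Delta_0+\Omega_1$. Let $K$ be an $RCF$ with integer part $Z=M\cup-M$. Every positive element of $K$ is within a factor $2$ of some $2^{\pm i}$ with $i\in I$, so the value group of $K$ is countable. But $K/O_K\cong Z/\Z$ is uncountable. Hence $K$ does not admit left exponentiation.
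\end{proof}

By Corollary \ref{omega}, any model witnessing Theorem \ref{sharp}(3) must be uncountable.

\end{document}
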